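\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wr}{\mathscr{W}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
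\newcommand{\Vs}{V_{\rm sr}}
\newcommand{\Vl}{V_{\rm lr}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}
\title[Oscillating potentials: the range of energies]
{Limiting absorption principle for Schr\"odinger operators with oscillating
potential: the sharp range of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta+w|x|^{-\beta}\sin(k|x|^\alpha)+V$ on $\R^d$, where $V$ has
a short range part and a long range part, neither of them necessarily radial.
For all $\alpha,\beta>0$, we give an explicit open set of energies on which
there is no eigenvalue and the limiting absorption principle holds in the
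Agmon--H\"ormander spaces. For the Wigner--von Neumann potential, this set
contains every positive energy except $k^2/4$. The set is optimal up to at
most two points: if $d\geq2$ and $V=0$, the principle fails, for all
polynomial weights, near each positive energy outside its closure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}\label{s:intro}

Positive commutators are the standard tool for bounding the resolvent of a
Schr\"odinger operator near its continuous spectrum (cf.\ \cite{mo,abg}).
Oscillating potentials are hard to handle in this way, because the commutator
differentiates the oscillation. Gol\'enia and Jecko \cite{gj} overcame this
difficulty for the Wigner--von Neumann potential, below the energy $k^2/4$,
by means of a weighted Mourre estimate. Our purpose is to determine at which
energies such resolvent bounds are true, for the whole family of oscillating
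potentials considered afterwards in \cite{jm,je}.

Let $d\geq1$, $w\in\R$, and $k,\alpha,\beta>0$. Let $W$ be a bounded, real,
radial function on $\R^d$ such that
\[W(x)=w\,|x|^{-\beta}\sin(k|x|^\alpha)\qquad\text{for }|x|\geq1 .\]
The Wigner--von Neumann potential corresponds to $\alpha=\beta=1$. On the
perturbation we make the same assumption as in \cite{gj}. It involves no
angular derivative.

\begin{assumption}\label{a:V}
$V=\Vs+\Vl$, where $\Vs$ and $\Vl$ are real and there is $\rho>0$ such that
$\langle x\rangle^{1+\rho}\Vs$, $\langle x\rangle^{\rho}\Vl$ and
$\langle x\rangle^{\rho}x\cdot\nabla\Vl$ are in $\rL^\infty(\R^d)$.
\end{assumption}

Here $\langle x\rangle=(1+|x|^2)^{1/2}$. The operator $H=-\Delta+W+V$ is
self-adjoint on $\rH^2(\R^d)$. By the \emph{limiting absorption principle}
(LAP) on an interval $\Ic$ we mean the bound
\begin{equation}\label{eq:lap}
\sup_{\re z\in\Ic,\ \im z\neq0}
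\|\langle x\rangle^{-s}(H-z)^{-1}\langle x\rangle^{-s}\|<\infty
\end{equation}
for $s>1/2$. We shall prove two stronger forms of it. One uses the generator
of dilations $A=(x\cdot\nabla+\nabla\cdot x)/(2i)$. The other uses the norms
of \cite{ah},
\[\|f\|_{\Bc}=\sum_{j\geq0}2^{j/2}\|1_jf\|,\qquad
\|u\|_{\Bc^*}=\sup_{j\geq0}2^{-j/2}\|1_ju\| ,\]
where $1_j$ is the indicator function of
$\{2^j\leq\langle x\rangle<2^{j+1}\}$. We define an open set $\Gc$ of energies
by the following table, which covers all $\alpha,\beta>0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
parameters & $\Gc$\\ \hline
$\alpha>1$; or $\beta>\alpha$; or $\alpha<1$ and $\alpha+2\beta\geq2$
 & $]0;+\infty[$\\
$\alpha=1$ and $1/2<\beta\leq1$ & $]0;+\infty[\,\setminus\{k^2/4\}$\\
$\alpha=1$ and $\beta=1/2$ & $]0;+\infty[\,\setminus\{k^2/4,k^2\}$\\
$\alpha=1$ and $\beta<1/2$ & $]0;k^2/4[$\\
$\alpha=\beta<2/3$ & $]\alpha k|w|/2;+\infty[$\\
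$\beta<\alpha<1$ and $\alpha+2\beta<2$ & $\emptyset$
\end{tabular}
\end{center}

\begin{theorem}\label{th:main}
Suppose Assumption~\ref{a:V} and let $\Ic\subset\Gc$ be a compact interval.
\begin{enumerate}
\item If $E\in\Ic$ and $u\in\rH^2_{\rm loc}(\R^d)$ is a nonzero solution of
$(H-E)u=0$, then $\liminf_{R\to\infty}R^{-1}\int_{|x|<R}|u|^2\,dx>0$.
\item The norm of $(H-z)^{-1}:\Bc\to\Bc^*$ is bounded for $\re z\in\Ic$,
$\im z\neq0$. In particular, \eqref{eq:lap} holds for all $s>1/2$, and the
spectrum of $H$ in $\Gc$ is purely absolutely continuous.
\item If $\beta\geq1$ then, for all $s>1/2$,
\begin{equation}\label{eq:lapA}
\sup_{\re z\in\Ic,\ \im z\neq0}
\|\langle A\rangle^{-s}(H-z)^{-1}\langle A\rangle^{-s}\|<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:fail}
Let $d\geq2$, $w\neq0$, $V=0$, and let $E>0$ lie outside the closure of $\Gc$.
There exist $\nu>0$, sequences $E_n\to E$ and $R_n\to\infty$, and unit vectors
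$u_n$ of $\rL^2(\R^d)$, belonging to $\rH^2(\R^d)$ and supported in
$\{|x|\leq R_n\}$, such that
\[\|(H-E_n)u_n\|\leq\exp(-R_n^\nu).\]
Hence \eqref{eq:lap} is false for every $s\geq0$ and every neighbourhood
$\Ic$ of $E$.
\end{theorem}

\begin{rem}
For $\alpha=\beta=1$, Theorem 4.15 in \cite{gj} gives \eqref{eq:lapA} for
$\Ic\subset\,]0;k^2/4[$, with the eigenvectors projected out and under a
hypothesis on them that was removed in \cite{jm}. When $d\geq2$, that proof
does not reach higher energies (Remark 4.5 in \cite{gj}).
Theorem~\ref{th:main} gives \eqref{eq:lapA} on both sides of $k^2/4$, in all
dimensions, for all $w$, and without projection. The energy $k^2/4$ has to be
excluded in general, since it can be an eigenvalue (cf.\ \cite{rs4},
Section XIII.13).
\end{rem}

\begin{rem}
For $d\geq2$, the only positive energies covered by neither theorem are the
boundary points of $\Gc$. There are at most two of them. We do not study the
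continuity of the boundary values of the resolvent. Nor do we include the
local singularities and the terms in divergence form allowed in \cite{jm}.
\end{rem}

Let us describe the other earlier results; \cite{je} is a survey. For $w=0$,
Theorem~\ref{th:main} is classical (see \cite{abg}, and \cite{la} for weaker
decay assumptions). The closest work is that of Jecko and Mbarek \cite{jm}.
They obtain \eqref{eq:lap}, with the eigenvectors projected out, in two
regions. The first is $|\alpha-1|+\beta>1$. The second is $\alpha\geq1$,
$\beta>1/2$; there $\Vl$ must be a symbol or be $O(|x|^{-\rho'})$ with
$\rho'>1-\beta$, and $\Ic\subset\,]0;k^2/4[$ is required if $\alpha=1$ and
$d\geq2$. They also exclude positive eigenvalues for $\alpha>1$, $\beta>1/2$.
Martin \cite{ma} proves the LAP for $2\alpha+\beta>3$. For $\alpha=\beta=1$,
high energies and small couplings are accessible, as are some intervals whose
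distance to $k^2/4$ is large compared with $k|w|$ (cf.\ \cite{mu,moc,jm}).
When $\Vl$ is radial, separation of variables applies \cite{bd,dmr,ret}; for
$\alpha=1$ it reaches the energies above $k^2/4$ if $\beta>2/3$. A weak form
of the LAP is known for a larger family of radial potentials \cite{wh}.

Three problems are left open in \cite{jm}: the LAP above $k^2/4$, the LAP for
the remaining values of $(\alpha,\beta)$, and whether $k^2/4$ is the only
possible positive eigenvalue when $\alpha=\beta=1$ and $d\geq2$. In
\cite{je}, Jecko asks whether the LAP ever breaks down in this class.
Theorems~\ref{th:main} and~\ref{th:fail} answer these questions. The breakdown
is not caused by eigenvalues: for $V=0$ there is no positive eigenvalue if
$\alpha\neq1$ \cite{wh}, and the positive eigenvalues lie in a finite set if
$\alpha=1$ \cite{lu}.

The table has a heuristic explanation, which is not used in the proofs. A wave
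with energy $E$ and squared angular momentum $\ell$ has radial energy
$\lambda=E-\ell/r^2$. Near the radius $r$, the potential $W$ looks periodic
with frequency $\kappa=\alpha kr^{\alpha-1}$, and it opens a gap of width about
$r^{-\beta}$ at $\lambda=\kappa^2/4$. If $E>\kappa^2/4$, waves with large
$\ell$ must cross this gap to escape. The Landau--Zener formula predicts a
transmission probability $\exp(-cr^{2-\alpha-2\beta})$. A related mechanism
for $-\Delta+\cos|x|$ is studied in \cite{hhhk}.

As in \cite{gj}, we derive the LAP from a bounded observable whose commutator
with $H$ is positive in a weighted sense. We write it as an energy functional
on the spheres $|x|=r$, a device due to Kato \cite{ka} and used with Carleman
weights in \cite{cv,da}. Removing oscillations by a normal form is familiar
for ordinary differential equations \cite{hl}, and Riccati equations are used
for oscillating potentials in \cite{mu,moc}. What we add is that the
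coefficients of the functional are functions of the radial energy
\emph{operator}, which contains $\Vl$. They commute with $W$, so the normal
form is a scalar computation. They can vary on the short scale of the gap, and
differentiating them only costs the radial derivative of $\Vl$.

Section~\ref{s:base} sets up the functionals, and Section~\ref{s:weighted}
proves the weighted estimate. We deduce Theorem~\ref{th:main} in
Section~\ref{s:appl} and prove Theorem~\ref{th:fail} in Section~\ref{s:fail}.
The two appendices contain the proofs of three technical lemmas.

\section{Notation and basic tools.}\label{s:base}

Scalar products are linear on the right. The letters $c,C$ stand for positive
constants, and $f\asymp g$ means $cg\leq f\leq Cg$. We fix
$\chi\in\Cc_c^\infty(\R;[0;1])$, equal to $1$ on $[-1;1]$ and supported in
$[-2;2]$. We put $r=|x|$ and
\[\phi=kr^\alpha,\qquad\kappa=\alpha kr^{\alpha-1},\qquad\omega=wr^{-\beta},\]
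so that $W=\omega\sin\phi$. We may take $\rho$ as small as we wish; in
particular $\rho\leq1/2$.

\subsection{Polar coordinates.}
Let $\Kc=\rL^2(S^{d-1})$, with scalar product $(\cdot,\cdot)$. Norms of vectors
and operators in $\Kc$ are written $|\cdot|$. Let $L\geq0$ be the
Laplace--Beltrami operator ($L=0$ if $d=1$). The map $u\mapsto\tilde u$,
$\tilde u(r)=r^{(d-1)/2}u(r\,\cdot)$, identifies $\rL^2(\R^d)$ with
$\rL^2(\R_+;\Kc)$. It turns $-\Delta$ into $-\partial_r^2+r^{-2}(L+c_d)$, where
$c_d=(d-1)(d-3)/4$. A prime denotes $d/dr$.

We only use this expression for large $r$, and there we include $c_dr^{-2}$ in
$\Vs$. We also replace $\Vl$ by its convolution in $r$ with a fixed mollifier.
The difference is $O(r^{-1-\rho})$ and is included in $\Vs$. Then $\Vl$ is a
smooth family of bounded operators on $\Kc$, and
\[|\Vl|+r|\Vl'|+r|\Vl''|+r|\Vs|\leq Cr^{-\rho}.\]
We call $v$ \emph{regular} if $v=\tilde u$ with $u\in\rH^2_{\rm loc}$. Such a
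$v$ is locally in
$\rH^2(\Kc)\cap\rH^1(\Dc(L^{1/2}))\cap\rL^2(\Dc(L))$. We set
\[\Ac=r^{-2}|L^{1/2}v|^2,\qquad\Ec=|v|^2+|v'|^2+\Ac ,\]
\[Q=r^{-2}L+\Vl,\qquad\Theta=Q(1+Q)^{-1},\qquad
\Gamma=\langle r\rangle^{-1/2}\Bigl(\langle r\rangle^{-\rho}
+L(L+\langle r\rangle^2)^{-1}\Bigr)^{1/2}.\]
The weight $\Gamma$ is a bounded, injective operator on $\rL^2(\R^d)$. By the
resolvent identity, $\Theta=L(L+\langle r\rangle^2)^{-1}+O(r^{-\rho})$. Thus
$r\Gamma^2\asymp\Theta+Cr^{-\rho}$ for a suitable $C$ and large $r$. It follows
that, for $g\in\Kc$ and bounded Borel functions $\varphi$,
\begin{equation}\label{eq:Gamma}
|\Gamma\varphi(Q)g|\leq C\|\varphi\|_\infty|\Gamma g|,\qquad
|\Theta g|+r^{-\rho/2}|g|\leq Cr^{1/2}|\Gamma g| .
\end{equation}

\begin{lemma}\label{l:ell}
Let $u\in\rH^2_{\rm loc}$, $(H-z)u=f$ and $v=\tilde u$, with $z$ in a bounded
set. For large $R$,
\begin{equation}\label{eq:cacc}
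\int_R^{2R}\Ec\,dr\leq C\int_{R/2}^{3R}(|v|^2+|\tilde f|^2)\,dr .
\end{equation}
If $u\in\rH^2(\R^d)$ then, for large $R$,
\begin{equation}\label{eq:ell}
\|1_{r\geq R}\Gamma v'\|\leq C(\|\Gamma u\|+\|f\|),\qquad
|\im z|\,\|u\|_{\rH^1}^2\leq C|\langle u,f\rangle| .
\end{equation}
\end{lemma}
\begin{proof}
For the first two bounds, pair the equation with $\zeta^2v$ and with
$\zeta^2\Gamma^2v$, for suitable cut-offs $\zeta(r)$, and integrate by parts.
In the second case, use that $\Gamma$ commutes with $L$ and $W$, that
$\Gamma^{-1}\Gamma'$ is bounded, and that
$|\Gamma Vv|\leq Cr^{-1/2-\rho}|v|\leq C|\Gamma v|$. For the last bound, take
the imaginary and real parts of $\langle u,(H-z)u\rangle=\langle u,f\rangle$.
\end{proof}

\subsection{Energy functionals.}
Given $E\in\R$ and a smooth function $\tau(r)\geq0$, we put
\[\Lambda=E+\tau^2-Q,\qquad
S=\Lambda'-\tfrac2r(E-\Lambda)=(\tau^2-\Vl)'+\tfrac2r(\tau^2-\Vl).\]
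The operator $S$ is bounded. We consider regular solutions of
\begin{equation}\label{eq:v}
v''=2\tau v'-(\Lambda-W)v+h .
\end{equation}
If $(H-E)u=0$, then $v=e^{\int\tau}\tilde u$ solves \eqref{eq:v} with
$h=(\tau'+\Vs)v$.

A \emph{form} is an expression
$\sF=\sa|\sy|^2-\sbb\re(\bar\sx\sy)+\scc|\sx|^2$, $(\sx,\sy)\in\C^2$, whose
coefficients are real functions of three independent variables
$(r,\phi,\lambda)$. Its functional is
\[\sF[v]=(v',\sa v')-\re(v,\sbb v')+(v,\scc v),\]
the coefficients being evaluated at $(r,kr^\alpha,\Lambda(r))$. By the spectral
theorem, an inequality between forms, valid for all $\lambda$ in the spectrum
of $\Lambda(r)$, passes to their functionals. Let
\[X=\partial_r+\tfrac2r(E-\lambda)\partial_\lambda\]
act on the coefficients. Let $Y\sF$ be the derivative of $\sF$, at fixed $r$
and $\lambda$, along the flow $\dot\phi=\kappa$, $\dot\sx=\sy$,
$\dot\sy=2\tau\sy-(\lambda-W)\sx$. Explicitly,
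\begin{align*}
Y\sF={}&(\kappa\sa_\phi-\sbb+4\tau\sa)|\sy|^2
+\bigl(2\scc-2(\lambda-W)\sa-\kappa\sbb_\phi-2\tau\sbb\bigr)\re(\bar\sx\sy)\\
&+\bigl(\kappa\scc_\phi+(\lambda-W)\sbb\bigr)|\sx|^2 .
\end{align*}
We set $\sD=X+Y$. The form \emph{generated by} $\sa$ is the one with
$\sbb=\kappa\sa_\phi$ and $\scc=(\lambda-W)\sa+\kappa^2\sa_{\phi\phi}/2$. If
$\sa\geq3/4$, it satisfies
\begin{equation}\label{eq:gen}
\begin{gathered}
Y\sF\geq2\tau|\sy|^2+(\kappa\Lc\sa-\tau\sbb^2)|\sx|^2,\\
\Lc\sa:=\tfrac12\kappa^2\sa_{\phi\phi\phi}+2(\lambda-W)\sa_\phi-W_\phi\sa .
\end{gathered}
\end{equation}
The next two lemmas, proved in Appendix~\ref{app:a}, account for the fact that
$S$ does not commute with $\Lambda$.

\begin{lemma}\label{l:hs}
Let $\lambda_0\in\R$, $0<\eta\leq1$, and $\nu_1,\nu_2\geq0$. Put
$\sigma(\lambda)=((\lambda-\lambda_0)^2+\eta^2)^{1/2}$ and
$n_i=(1+\nu_i/\sigma)^{1/2}$. Let $\varphi\in\Cc^3(\R)$ satisfy
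$|\varphi^{(j)}|\leq\min(1,\sigma)n_1n_2\sigma^{-j}$ for $0\leq j\leq3$. If
$\Lambda$ and $S$ are self-adjoint and $S$ is bounded, then
$t\mapsto\varphi(\Lambda+tS)$ has a derivative $D\varphi[S]$ at $t=0$, and
\[|(g_1,D\varphi[S]g_2)|\leq C\log(2/\eta)\,|S|\,
|n_1(\Lambda)g_1|\,|n_2(\Lambda)g_2|\]
with an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{l:der}
Assume that each of $\varphi=\sa,\sbb,\scc-\lambda$ is $\Cc^1$ and that
$\partial_r\varphi$, $\partial_\phi\varphi$ and
$\langle\lambda\rangle^j\partial_\lambda^j\varphi$, $0\leq j\leq3$, are
continuous and bounded, locally uniformly in $r$. If $v$ is a regular solution
of \eqref{eq:v}, then $F=\sF[v]$ is locally absolutely continuous and
\[F'=(\sD\sF)[v]+\Sc+\re(2\sa v'-\sbb v,h),\]
where
$\Sc=(v',D\sa[S]v')-\re(v,D\sbb[S]v')+(v,(S+D(\scc-\lambda)[S])v)$.
\end{lemma}

Finally, $\Wr$ denotes the Banach algebra of $2\pi$-periodic functions of
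$\phi$ with norm $\sum_n(1+|n|)|\hat f_n|$.

\section{A weighted estimate on spheres.}\label{s:weighted}

We fix a compact interval $\Ic\subset\Gc$. If $\beta>1$, we include $W$ in
$\Vs$ and reset $w=0$, $\alpha=2$. Then at least one of the following cases
occurs. We select one, and it determines an exponent $\gamma\leq1/2$.
\begin{itemize}
\item[(N)] $\alpha>1$, or $\alpha=1$ and $\Ic\subset\,]0;k^2/4[$. Here
$\gamma=\min(\beta,1/2)$.
\item[(S)] $\alpha<1$, $\beta\geq\alpha$, and
$\min\Ic>E_*:=\frac12\lim_{r\to\infty}r\kappa|\omega|$. Here $\gamma=1/2$.
\item[(R)] $2/3\leq\alpha\leq1$ and $\alpha+2\beta\geq2$. If $\alpha=1$, then
$\min\Ic>k^2/4$, and if moreover $\beta=1/2$, then $k^2\notin\Ic$. Here
$\gamma=\alpha/2$.
\end{itemize}
We take $\rho\leq\gamma$ and write $\tau_*=\min(\tau,r^{-1}\log r)$.

\begin{proposition}\label{p:key}
There is $c_0\in\,]0;1]$ with the following property. For all $\delta,C_1>0$,
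there exist $r_0,C>0$ and $\varepsilon\in\,]0;\rho]$ such that, if $E\in\Ic$ and
if $\tau+r|\tau'|\leq C_1r^{-\gamma}$ on a half-line contained in
$[r_0;+\infty[$, then one can find there a form $\sF$ with
\begin{equation}\label{eq:P1}
|\sa|+|\sbb|+|\scc-\lambda|\leq C
\end{equation}
such that, for all regular solutions of \eqref{eq:v}, $F=\sF[v]$ satisfies
\begin{align}
F&\geq\tfrac14|v'|^2+(v,(\Lambda-\delta)v),\label{eq:P2}\\
F'&\geq\frac{c_0}r\Ac+\tau_*|v'|^2-Cr^{-1-\varepsilon}(|v|^2+|v'|^2)
+\re(2\sa v'-\sbb v,h).\label{eq:P3}
\end{align}
The coefficients satisfy the hypothesis of Lemma~\ref{l:der}. They do not
depend on $E$, and they depend on $\tau$ only through its value at $r$.
\end{proposition}

The proof occupies this section, in which $r$ is always large. We have
$|S|\leq Cr^{-1-\rho}$ and $\Lambda\leq E+Cr^{-\rho}$. So inequalities between
forms are only needed for $\lambda\leq E+Cr^{-\rho}$. When we apply
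Lemmas~\ref{l:hs} and~\ref{l:der}, we multiply $\sa$, $\sbb$ and $\scc-\lambda$
by a fixed cut-off in $\lambda$, equal to $1$ near $]-\infty;\max\Ic]$ and
vanishing slightly further to the right.

A form is \emph{negligible} if it is
$O(r^{-1-\varepsilon})(|\sx|^2+|\sy|^2)$ for some $\varepsilon>0$. The sign
$\succeq$ denotes an inequality up to a negligible form. Note that
$r^{-1}(E-\lambda)|\sx|^2\succeq0$, and that the functional of this form is
$r^{-1}\Ac+O(r^{-1-\rho})|v|^2$.

In cases (N) and (S), the functions $\varphi=\sa-1,\sbb,\scc-\lambda$ will
satisfy
\begin{equation}\label{eq:small}
r|\partial_r\varphi|+\sum_{j\leq3}\langle\lambda\rangle^j
|\partial_\lambda^j\varphi|\leq Cr^{-\beta}.
\end{equation}
This implies \eqref{eq:P1}, \eqref{eq:P2}, and
$X\sF\succeq2r^{-1}(E-\lambda)|\sx|^2$. By Lemma~\ref{l:hs} with $\eta=1$ and
$\nu_i=0$, it also gives $|\Sc|\leq Cr^{-1-\rho}(|v|^2+|v'|^2)$. In these two
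cases it therefore remains to bound $Y\sF$ from below.

\subsection{The non-resonant case.}
Assume (N). Choose $\lambda_1$ with
$\max\Ic<\lambda_1<\lim_{r\to\infty}\kappa^2/4$. For complex $\lambda$ with
$\re\lambda<\lambda_1$, we look for a periodic function $\xi$ of $\phi$ and a
number $U$ such that, with $p=\kappa\xi_\phi$,
\begin{equation}\label{eq:N}
\lambda-W+2\tau p+p^2-\kappa p_\phi=(\lambda+U)e^{4\xi}.
\end{equation}
For $n\neq0$, let $m_n=n^2\kappa^2+2in\kappa\tau-4\lambda$. We have
$\re m_n\geq cn^2\kappa^2$, hence $|m_n|\geq c(n^2\kappa^2+|\lambda|)$ and
$|r\partial_rm_n|\leq C|m_n|$. Let $T$ multiply the $n$th Fourier coefficient by
$1/m_n$ and annihilate the constants. Then $T$, $\lambda T$,
$\kappa\partial_\phi T$ and their images under $r\partial_r$ are uniformly
bounded on $\Wr$. With $\xi=T\sj$ and $U=-\hat\sj_0$, equation \eqref{eq:N}
becomes
\[\sj=W-p^2+U(e^{4\xi}-1)+\lambda(e^{4\xi}-1-4\xi).\]
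The terms after $W$ are analytic in $\sj$ and are $O(\|\sj\|^2)$ for
$\|\sj\|\leq1$, uniformly in the parameters. The contraction principle gives a
solution with $\|\sj\|\leq C|\omega|$, holomorphic in $\lambda$ and real for
real $\lambda$. Differentiating the equation gives
$\|r\partial_r\sj\|\leq C|\omega|$. We set
\[\sF=e^{-2\xi}|\sy+p\sx|^2+e^{2\xi}(\lambda+U)|\sx|^2 .\]
The quantities $\xi,\lambda\xi,p,U$ and their images under $r\partial_r$ are
$O(r^{-\beta})$ in the half-plane. So Cauchy's inequalities give
\eqref{eq:small}.

Let $\sy_1=\sy+p\sx$. By \eqref{eq:N}, the flow that defines $Y$ satisfies
\[\dot\sx=\sy_1-p\sx,\qquad
\dot\sy_1=(2\tau+p)\sy_1-(\lambda+U)e^{4\xi}\sx,\qquad\dot\xi=p .\]
Therefore
$Y\sF=4\tau e^{-2\xi}|\sy_1|^2\geq\tau_*|\sy|^2-2\tau_*p^2|\sx|^2
\succeq\tau_*|\sy|^2$. This proves \eqref{eq:P3} with $c_0=1$.

\subsection{Slow oscillations.}
Assume (S) and let $d_0=(\min\Ic-E_*)/3$. Take a smooth $\vartheta$ with values
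in $[0;1]$, equal to $0$ for $\lambda\leq d_0$ and to $1$ for
$\lambda\geq2d_0$. Let $\sF$ be generated by
$\sa=1+\vartheta(\lambda)W/(2\lambda)$. Then \eqref{eq:small} holds and
\[\Lc\sa=-(1-\vartheta)W_\phi+O(|\omega|\kappa^2+\omega^2).\]
Since $\kappa\omega=O(1/r)$ and $\alpha<1$, \eqref{eq:gen} gives
$Y\sF\succeq2\tau|\sy|^2-(1-\vartheta)\kappa|\omega||\sx|^2$. Where
$\vartheta\neq1$, we have $E-\lambda\geq E_*+d_0$ and
$r\kappa|\omega|\leq2E_*+d_0$. So \eqref{eq:P3} holds with
$c_0=d_0/(E_*+d_0)$.

\subsection{Crossing the resonance.}
Assume (R), so that $\kappa$ is bounded. With a large constant $M$, to be
chosen, we put
\[\mu=\lambda-\frac{\kappa^2}4,\qquad\eta=M\Bigl(\frac\kappa r\Bigr)^{1/2},
\qquad t=\frac\mu\eta,\qquad\sigma=(\mu^2+\eta^2)^{1/2},\]
and $\sN=|\sy|^2+(\kappa^2+\sigma)|\sx|^2$. In Steps 1 and 2 the constants
$c,C$ do not depend on $M$, but the lower bound on $r$ and the negligible terms
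may. Since $\alpha+2\beta\geq2$ and $\gamma=\alpha/2$,
\begin{equation}\label{eq:sizes}
\omega^2\leq C\kappa/r,\qquad|\omega|+\kappa\tau\leq C\eta/M .
\end{equation}
If $\alpha>2/3$, then $\eta=o(\kappa^2)$. If $\alpha=2/3$, then
$\eta\asymp M\kappa^2$ and $r^2\eta^3$ is constant.

\smallskip\noindent\emph{Step 1: normal form.}
If $\alpha>2/3$, let $t_2=(\lambda\kappa^{-2}-1)/d_2$ and $\chi_2=\chi(t_2)$,
where $0<d_2\leq1/4$. When $(\alpha,\beta)=(1,1/2)$, we take $d_2$ so small
that the support of $\chi_2$ in $\lambda$ does not meet $\Ic$. If $\alpha=2/3$,
let $\chi_2=1$. Let $\hat\sF$ be generated by
\begin{gather*}
\hat\sa=1+a_1\sin\phi+a_2\cos2\phi,\\
a_1=\frac{\omega(1-\chi(t))}{2\mu},\qquad
a_2=-\frac{3\omega a_1(1-\chi_2)}{8(\lambda-\kappa^2)} .
\end{gather*}
Write $\varphi\in\Sigma(m)$ if
$|\partial_\lambda^j\varphi|\leq Cm\sigma^{-j}$ for $0\leq j\leq3$ and
$r|\partial_r\varphi|\leq Cm(1+\sigma^{-1})$. Then also
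$r|X\varphi|\leq Cm(1+\sigma^{-1})$. Direct differentiation shows that
$a_1\in\Sigma(|\omega|/\sigma)$ and $a_2\in\Sigma(\omega^2/\sigma^2)$. For the
latter, note that $|\lambda-\kappa^2|\asymp\kappa^2+\sigma$ where
$\chi_2\neq1$. Hence
\[\hat\sa-1\in\Sigma(|\omega|/\sigma),\qquad
\hat\sbb\in\Sigma(\kappa|\omega|/\sigma),\qquad
\hat\scc-\lambda\in\Sigma((\kappa^2+\sigma)|\omega|/\sigma).\]
With $\sF_0=|\sy|^2+\lambda|\sx|^2$, we obtain
\begin{equation}\label{eq:close}
|\hat\sF-\sF_0|\leq\frac{C|\omega|}\sigma\sN,\qquad
|X(\hat\sF-\sF_0)|\leq\frac{C\eta(1+\sigma)}{Mr\sigma^2}\sN .
\end{equation}
Since $|\omega|/\sigma\leq C/M$, for large $M$ we have $\hat\sa\geq3/4$ and
\begin{equation}\label{eq:low}
\hat\sF\geq\tfrac12|\sy|^2+\bigl(\mu+\tfrac18\kappa^2-\tfrac18\sigma\bigr)|\sx|^2
\geq\tfrac18\sN-3\sigma|\sx|^2 .
\end{equation}
Next, we compute
\begin{gather*}
\Lc1=-\omega\cos\phi,\qquad
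\Lc\sin\phi=2\mu\cos\phi-\tfrac32\omega\sin2\phi,\\
\Lc\cos2\phi=-4(\lambda-\kappa^2)\sin2\phi+O(\omega).
\end{gather*}
By the choice of $a_1$ and $a_2$,
\[\kappa|\Lc\hat\sa|\leq e_1+e_2+C\kappa|\omega|^3\sigma^{-2},\qquad
e_1:=\kappa|\omega|\chi(t),\quad e_2:=C\kappa\omega^2\sigma^{-1}\chi_2 .\]
By \eqref{eq:sizes}, both $\kappa|\omega|^3\sigma^{-2}$ and $\tau\hat\sbb^2$ are
at most $C\eta\kappa^2/(Mr\sigma^2)$. Thus \eqref{eq:gen} and \eqref{eq:close}
give
\begin{equation}\label{eq:step1}
\sD\hat\sF\geq\Bigl(\frac2r(E-\lambda)-e_1-e_2\Bigr)|\sx|^2+2\tau|\sy|^2
-\frac{C\eta(1+\sigma)}{Mr\sigma^2}\sN .
\end{equation}

\smallskip\noindent\emph{Step 2: a weight that increases across the
resonance.}
Fix $d_1>0$ such that $\min\Ic-\kappa^2/4\geq4d_1$ for large $r$. In the
\emph{inner zone} $|\mu|\leq d_1$, we have $E-\lambda\geq3d_1$ and
\[\Omega:=r\eta Xt=2(E-\lambda)+\tfrac12(1-\alpha)\kappa^2
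+(1-\tfrac\alpha2)\mu\in[d_1;C].\]
Take a smooth $\zeta$ with values in $[0;1]$, equal to $0$ for $\mu\leq-2d_1$
and to $1$ for $\mu\geq-d_1$. Define
\begin{gather*}
\Psi_0=\zeta(\mu)\Bigl(M^{-1/2}\bigl(\tfrac\pi2+\arctan t\bigr)
+r^{-\rho/2}\operatorname{arsinh}t\Bigr),\\
P=M^{-1/2}\eta\sigma^{-2}+r^{-\rho/2}\sigma^{-1}.
\end{gather*}
In the inner zone, $X\Psi_0=\Omega P/r+O(r^{-1-\rho/2}\log r)$, and the last
term in \eqref{eq:step1} is at least $-CM^{-1/2}P\sN/r$. By \eqref{eq:low}, the
sum of that term and of $(X\Psi_0)\hat\sF$ is
\[\succeq\frac Pr\Bigl(\bigl(\tfrac18d_1-CM^{-1/2}\bigr)\sN
-C\sigma|\sx|^2\Bigr).\]
Moreover $\sigma P\leq M^{-1/2}+r^{-\rho/2}$, so that
$C\sigma P\leq(E-\lambda)/2$ for large $M$ and $r$. Outside the inner zone, the
last term in \eqref{eq:step1}, $(X\Psi_0)\hat\sF$ and $P\sN/r$ are all
negligible. Here we use that $\pi/2+\arctan t=O(\eta)$ on the support of
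$\zeta'$. Consequently, for large $M$, in both zones,
\begin{equation}\label{eq:step2}
\sD\hat\sF+(X\Psi_0)\hat\sF\succeq
\Bigl(\frac3{2r}(E-\lambda)-e_1-e_2\Bigr)|\sx|^2+2\tau|\sy|^2+\frac{cP}r\sN .
\end{equation}

\smallskip\noindent\emph{Step 3: the terms $e_1$ and $e_2$.}
The final form is
\[\sF=g\,\bigl(\hat\sF+\eta q(t)|\sx|^2\bigr),\qquad g=e^{\Psi_0+\Psi_1},\]
where $\Psi_1(r,\lambda)\geq0$ and $0\leq q\in\Cc_c^\infty(\R)$ remain to be
chosen. We have $(X\Psi_0)\eta q|\sx|^2\succeq0$, and $\eta'q|\sx|^2$ is
negligible. Hence $g^{-1}\sD\sF\succeq\sD\hat\sF+(X\Psi_0)\hat\sF+\sR$, with
\[\sR=(X\Psi_1)\bigl(\hat\sF+\eta q|\sx|^2\bigr)
+\frac\Omega r\,\partial_tq\,|\sx|^2+2\eta q\re(\bar\sx\sy).\]
We shall arrange that
\begin{equation}\label{eq:R}
\sR\succeq\Bigl(e_1+e_2-\frac1{2r}(E-\lambda)\Bigr)|\sx|^2 .
\end{equation}

Suppose first that $\alpha>2/3$. We take $q=0$ and, with $K$ large depending
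on $M$,
\[\Psi_1=K\int_{-\infty}^t\chi+K\int_{-\infty}^{t_2}\chi .\]
If $\alpha=1$ and $\beta>1/2$, we omit the second term, as $e_2|\sx|^2$ is then
negligible. By \eqref{eq:low} and $\eta=o(\kappa^2)$, we have
$\hat\sF\geq\kappa^2|\sx|^2/16$ on the supports of $\chi(t)$ and $\chi_2$. The
first term of $\Psi_1$ thus contributes at least
$cK\kappa^2(r\eta)^{-1}\chi(t)|\sx|^2$ to $\sR$, while
$e_1\leq CM\kappa^2(r\eta)^{-1}\chi(t)$ by \eqref{eq:sizes}. For the second
term,
\[Xt_2=\frac{2(E-\lambda)+2(1-\alpha)\lambda}{d_2r\kappa^2}
\geq\frac c{r\kappa^2}\]
whenever $\chi_2\neq0$ and $\lambda\leq E+Cr^{-\rho}$. This follows from
$\kappa\to0$ if $\alpha<1$, and from the choice of $d_2$ if
$(\alpha,\beta)=(1,1/2)$. So the second term contributes at least
$cKr^{-1}\chi_2|\sx|^2$, while $e_2\leq Cr^{-1}\chi_2$. This proves
\eqref{eq:R}.

Suppose now that $\alpha=2/3$. Then
$e_2\leq C\kappa^2/(r\sigma)\leq C/(Mr)$. For large $M$, this is at most
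$(E-\lambda)/(2r)$ in the inner zone, and $e_2|\sx|^2$ is negligible outside.
Also $e_1\leq C\chi(t)/r$. Take $q$ supported in $[-3;4]$, with
$q(t)=Ke^{-1/(t+3)}$ on $]-3;2]$, and set
\[\Psi_1=\int_{-\infty}^t\bigl(q(s)+K'\chi(s-3)\bigr)\,ds .\]
By \eqref{eq:low}, $\hat\sF\geq|\sy|^2/2-C\eta|\sx|^2$ for $|t|\leq5$, and
$\hat\sF\geq\eta|\sx|^2/2$ for $t\geq1$. Furthermore
\[2\eta q|\sx||\sy|\leq\frac{\Omega q}{2r\eta}|\sy|^2
+\frac{2r\eta^3q}\Omega|\sx|^2 .\]
Since $r^2\eta^3$ is constant, there is $C_M$, independent of $K$ and $K'$,
such that
\[\sR\geq\frac\Omega r\Bigl(\partial_tq+q^2-C_Mq
+\tfrac12K'\chi(t-3)\Bigr)|\sx|^2 .\]
On $]-3;2]$, we have
$\partial_tq+q^2-C_Mq=q\,((t+3)^{-2}+q-C_M)\geq q$ if $K$ is large. Since
$q\geq K/e$ on $[-2;2]$, this absorbs $e_1$ for large $K$. We then take $K'$ so
large that the bracket is nonnegative on $[2;4]$. Again \eqref{eq:R} holds.

\smallskip\noindent\emph{Step 4: conclusion.}
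We have $1-o(1)\leq g\leq C$, and $g=1$ for $\mu\leq-2d_1$. This gives
\eqref{eq:P1}. From \eqref{eq:step2} and \eqref{eq:R},
\begin{equation}\label{eq:step4}
\sD\sF\succeq\frac1{2r}(E-\lambda)|\sx|^2+\tau|\sy|^2
+c\,r^{-1-\rho/2}\sigma^{-1}(|\sy|^2+\kappa^2|\sx|^2).
\end{equation}
We also have $|\partial_\lambda^jg|\leq C\sigma^{-j}$ for $j\leq3$, and
$\scc-\lambda=(g-1)\lambda+g(\hat\scc-\lambda+\eta q)$. So the $j$th
$\lambda$-derivatives of $\sa$, $\sbb$ and $\scc-\lambda$ are bounded by
$C\sigma^{-j}$ times $1$, $\kappa$ and $\kappa^2+\min(1,\sigma)$, respectively.
We apply Lemma~\ref{l:hs}, with $\nu_i=1$ next to $v'$ and $\nu_i=\kappa^2$
next to $v$, and find
\[|\Sc|\leq Cr^{-1-\rho}\log r\,
\Bigl((1+\sigma^{-1})|\sy|^2+(1+\kappa^2\sigma^{-1})|\sx|^2\Bigr)[v].\]
The terms containing $\sigma^{-1}$ are absorbed by the last term in
\eqref{eq:step4}. So Lemma~\ref{l:der} yields \eqref{eq:P3} with $c_0=1/2$.

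It remains to check \eqref{eq:P2}. By \eqref{eq:close},
$\hat\sF\geq|\sy|^2/2+\tilde\lambda|\sx|^2$, where
$\tilde\lambda=\lambda-C\kappa^2/M-C|\omega|$ and $C$ is independent of $M$. For
$M$ large, depending on $\delta$, we have $\tilde\lambda\geq\lambda-\delta/2$
and $\tilde\lambda\geq\mu-C|\omega|$. It suffices to show that
$(g-1)\tilde\lambda\geq-o(1)$. If $\mu\geq-\eta^{1/2}$, both factors are bounded
above and are at least $-o(1)$. If $\mu<-\eta^{1/2}$, then $g=1+o(1)$, and
$g=1$ for $\mu\leq-2d_1$. Proposition~\ref{p:key} is proved. \qed

\section{Perturbed oscillating potentials.}\label{s:appl}

This section proves Theorem~\ref{th:main}. Let $\delta\leq\min\Ic/4$ and
$c_1=\min(1/4,\min\Ic/2)$. For large $r$, \eqref{eq:P2} gives
$F\geq c_1(|v|^2+|v'|^2)-\Ac$. Hence, for $0\leq\theta\leq c_0/2$,
\begin{equation}\label{eq:theta}
\begin{split}
F'+\frac\theta rF\geq{}&\frac{c_0}{2r}\Ac
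+\frac{c_1\theta-Cr^{-\varepsilon}}r(|v|^2+|v'|^2)+\tau_*|v'|^2\\
&+\re(2\sa v'-\sbb v,h).
\end{split}
\end{equation}
By \eqref{eq:P1}, $|F|\leq C\Ec$, and a term $(\tau'+\Vs)v$ in $h$ can be dropped
from \eqref{eq:theta} at the cost of increasing $C$.

\subsection{Generalized eigenfunctions.}
We first need a functional for large $\tau$.

\begin{lemma}\label{l:ric}
There exist $\theta_1\in\,]3/2;2[$ and $c_2>0$ such that, for each
$\delta\in\,]0;1/2]$, one can find $C_*,r_*\geq1$ with the following property.
Let $R\geq r_*$ and $\tau=C_*R^{-\gamma}(2R/r)^{2/3}$ on $[r_*;2R]$. There are
real $\Cc^1$ functions $p$, $U$ and $\varrho>0$ on this interval, with
$|p|+|U|\leq\delta$, and with $|\varrho-1|\leq\delta$ on $[R;2R]$, such that
\[G=\varrho\,\bigl(|v'+pv|^2+(v,(\Lambda+U)v)\bigr)\]
satisfies $G'+\theta_1G/r\geq\varrho\,r^{-1}(c_2\Ec+|v'|^2\log r)$, for all
$E\in\Ic$ and all regular solutions of \eqref{eq:v} with $h=(\tau'+\Vs)v$.
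\end{lemma}
\begin{proof}
Note that $\tau\geq C_*r^{-\gamma}\geq r^{-1/2}$. Below, $o(1)$ refers to
$r\to\infty$, uniformly in $R$. In case (S), take $p=0$, $U=-W$ and
$\varrho=1$.

In cases (N) and (R), put $E_*=0$. There
$|\omega|\leq C\kappa r^{-\gamma}\leq C\kappa\tau/C_*$. Let $T$ invert
$2\tau-\kappa\partial_\phi$ on the functions of mean zero in $\Wr$ and
annihilate the constants. Then
$\|T\|+\|r\partial_rT\|\leq C/(\tau+\kappa)$, so $|\omega|\|T\|^2\leq C/C_*$.
For large $C_*$, the contraction principle solves $\spp=T(W-\spp^2)$, and
\[\|\spp\|+\|r\partial_r\spp\|\leq\frac{C|\omega|}{\tau+\kappa}
\leq C\min\Bigl(r^{-\gamma},\frac\tau{C_*},\frac\kappa{C_*}\Bigr).\]
Let $p(r)=\spp(r,kr^\alpha)$, let $U$ be the mean of $\spp^2$, and let
$\varrho=\exp(2\int_R^rp)$. If $\xi$ is the primitive in $\phi$ of
$\spp/\kappa$ with mean zero, then
$p=\frac d{dr}\xi(r,kr^\alpha)-\partial_r\xi$ and
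$|\xi|+r|\partial_r\xi|\leq C/C_*$. Thus $|\varrho-1|\leq\delta$ on $[R;2R]$ if
$C_*$ is large.

In all cases we now have $|p|\leq\tau/2$, $|p|\leq Cr^{-\gamma}$, $U=o(1)$,
$rU'\geq-2E_*-o(1)$, and $2\tau p+p^2-p'-W=U+O(\tau/r)$. So $v_1=v'+pv$ solves
\[v_1'=(2\tau+p)v_1-(\Lambda+U)v+Zv,\qquad|Z|\leq C(1+\tau)/r .\]
It follows that
\begin{align*}
\varrho^{-1}\Bigl(G'+\frac{\theta_1}rG\Bigr)={}&
\Bigl(4\tau+4p+\frac{\theta_1}r\Bigr)|v_1|^2+2\re(v_1,Zv)\\
&+r^{-1}\bigl(v,(r\Lambda'+\theta_1\Lambda+rU'+\theta_1U)v\bigr),
\end{align*}
where
\[r\Lambda'+\theta_1\Lambda=\theta_1E+(\theta_1-\tfrac43)\tau^2
+(2-\theta_1)r^{-2}L+O(r^{-\rho}).\]
Choose $\theta_1$ with $\theta_1\min\Ic>2E_*$. We have
$2|(v_1,Zv)|\leq\tau|v_1|^2+\tau^{-1}|Z|^2|v|^2$ and
$\tau^{-1}|Z|^2=o(1)(1+\tau^2)/r$. The right-hand side is therefore at least
$\tau|v_1|^2+2c_2r^{-1}(|v|^2+\Ac)$, with $c_2$ independent of $\delta$.
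Finally, $\tau|v_1|^2\geq r^{-1}(2|v'|^2-4p^2|v|^2)\log r$ and
$p^2\log r=o(1)$.
\end{proof}

\begin{proposition}\label{p:pos}
One can choose $\delta$ and $C_1$ in Proposition~\ref{p:key} so that the
following holds. Denote by $F_E[u]$ the functional obtained with $\tau=0$ and
$v=\tilde u$. If $E\in\Ic$ and $u\in\rH^2_{\rm loc}$ is a nonzero solution of
$(H-E)u=0$, then $F_E[u](r)>0$ for all large $r$.
\end{proposition}
\begin{proof}
Fix a smooth $\Upsilon\geq0$ on $]0;+\infty[$, with $\Upsilon(s)=(2/s)^{2/3}$
for $s\leq2$ and $\Upsilon(s)=0$ for $s\geq3$. Given $\delta$, take $C_*$ from
Lemma~\ref{l:ric} and put $\tau=C_*R^{-\gamma}\Upsilon(r/R)$. On $[R;+\infty[$,
$\tau$ satisfies the hypothesis of Proposition~\ref{p:key} with a constant
$C_1$ independent of $R$.

By unique continuation for bounded potentials (\cite{rs4}, Section XIII.13),
$u$ does not have compact support. Fix $r_1\geq r_*$ with
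$\tilde u(r_1)\neq0$, and let $v=\exp(\int_{r_1}^r\tau)\,\tilde u$. Since
$\gamma<2/3$, $\tau(r_1)\to\infty$ as $R\to\infty$. Hence $G(r_1)>0$ for large
$R$.

Let $\theta_0=c_0/2$. By \eqref{eq:theta}, $F'+\theta_0F/r\geq0$ on
$[R;+\infty[$ for large $R$. On $[R;2R]$ we have $\tau_*=r^{-1}\log r$. There,
both $F'+\theta_0F/r$ and $G'+\theta_1G/r$ are at least
$r^{-1}(c_3\Ec+\frac12|v'|^2\log r)$, and \eqref{eq:P2} gives
\[F-G\geq-3|v'|^2-C_3\delta\Ec .\]
The constants $c_3$ and $C_3$ are independent of $\delta$, $u$ and $E$. We fix
$\delta$ with $2C_3\delta\leq c_3$.

Let $l$ be $0$ for $r\leq R$, $\log_2(r/R)$ on $[R;2R]$, and $1$ for $r\geq2R$.
Put $\Phi=lF+(1-l)G$ and $\theta=l\theta_0+(1-l)\theta_1$. Then
\begin{align*}
\Phi'+\frac\theta r\Phi={}&l\Bigl(F'+\frac{\theta_0}rF\Bigr)
+(1-l)\Bigl(G'+\frac{\theta_1}rG\Bigr)\\
&+\Bigl(l'+l(1-l)\frac{\theta_1-\theta_0}r\Bigr)(F-G).
\end{align*}
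The coefficient of $F-G$ lies in $[0;2/r]$ and vanishes outside $[R;2R]$. For
large $R$, we conclude that $\Phi'+\theta\Phi/r\geq0$ on $[r_1;+\infty[$. So
$\Phi$ stays positive. For $r\geq3R$, $\Phi$ is a positive multiple of
$F_E[u]$.
\end{proof}

We keep this choice of $\delta$ and $C_1$ from now on.

\begin{proof}[Proof of Theorem~\ref{th:main} (1)]
Use \eqref{eq:theta} with $\tau=0$ and $\theta=c_0r^{-\varepsilon/2}/4$. It shows
that $\exp(\int\theta/r)F_E[u]$ is nondecreasing for large $r$. The exponential
is bounded, so Proposition~\ref{p:pos} gives $C\Ec\geq F_E[u]\geq c>0$ for large
$r$. The claim follows from \eqref{eq:cacc}.
\end{proof}

\subsection{Resolvent bounds.}
Let $N(u)=\|u\|_{\Bc^*}+\|\Gamma u\|$ and
$N'(f)=\min(\|f\|_\Bc,\|\Gamma^{-1}f\|)$. The next result contains
Theorem~\ref{th:main} (2); for the absolute continuity, see Theorem XIII.20 in
\cite{rs4}.

\begin{proposition}\label{p:res}
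For $\re z\in\Ic$ and $\im z\neq0$, $N((H-z)^{-1}f)\leq CN'(f)$.
\end{proposition}
\begin{proof}
Since $N(u)\leq C\|u\|$ and $\|f\|\leq CN'(f)$, we may assume that
$|\im z|\leq1$. Let $u=(H-z)^{-1}f$ and $E=\re z$. Then $v=\tilde u$ solves
\eqref{eq:v} with $\tau=0$ and $h=\Vs v-i(\im z)v-\tilde f$. The operators $\sa$
and $\sbb$ are bounded functions of $Q$, and
$|\langle u,f\rangle|\leq N(u)N'(f)$. So \eqref{eq:Gamma} and
Lemma~\ref{l:ell} give, for a large fixed $r_0$,
\[\Rc:=\int_{r_0}^\infty\bigl|(2\sa v'-\sbb v,\,i(\im z)v+\tilde f)\bigr|\,dr
\leq C\bigl(N(u)+N'(f)\bigr)N'(f).\]
For $R\geq r_0$, take $\theta=\frac{c_0}4(r^{-\varepsilon/2}+1_{[R;2R]})$ and
$m=\exp\int_{r_0}^r\theta/r$. Then $1\leq m\leq C$, uniformly in $R$. We
multiply \eqref{eq:theta} by $m$ and integrate up to infinity, using that
$F_E[u]$ is integrable. For $r\geq r_0$, this gives
\begin{equation}\label{eq:int}
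m(r)F_E[u](r)+c\int_r^\infty\bigl(|\Gamma v|^2+R^{-1}1_{[R;2R]}|v|^2\bigr)
\leq C\Rc .
\end{equation}
Averaging over $r\in[r_0;r_0+1]$ and taking the supremum over $R$, we get
\begin{equation}\label{eq:apriori}
N(u)^2\leq C\Rc+C\|u\|^2_{\rH^1(|x|<r_0+1)} .
\end{equation}

Suppose that the proposition is false. Then there are $z_n,f_n,u_n$ with
$N(u_n)=1$, $N'(f_n)\to0$ and $E_n=\re z_n\to E\in\Ic$. Hence $\Rc_n\to0$.
Since $\|u_n\|\geq c$, \eqref{eq:ell} shows that $\im z_n\to0$. The sequence
$u_n$ is bounded in $\rH^2_{\rm loc}$. A subsequence converges in
$\rH^1_{\rm loc}$ to a solution $u$ of $(H-E)u=0$, and $u\neq0$ by
\eqref{eq:apriori}. The coefficients of $\sF$ are independent of the energy and
Lipschitz in $\lambda$, locally uniformly in $r$. So
$F_{E_n}[u_n]\to F_E[u]$ in $\rL^1_{\rm loc}$. Now \eqref{eq:int} gives
$F_E[u]\leq0$ for $r\geq r_0$, which contradicts Proposition~\ref{p:pos}.
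\end{proof}

\subsection{Weights in the generator of dilations.}
Write $\|g\|_\sigma=\|\langle A\rangle^\sigma g\|$. For
$g\in\rL^2(\R_+;\Kc)$, this is the norm of $t\mapsto e^{t/2}g(e^t)$ in
$\rH^\sigma(\R;\Kc)$. As $\rho$ may be arbitrarily small, it suffices to prove
\eqref{eq:lapA} for $s=(1+\rho)/2$ and $|\im z|\leq1$. The following lemma does
not involve $W$. It is proved in Appendix~\ref{app:b}.

\begin{lemma}\label{l:loc}
Let $\re z\in\Ic$ and let $R$ be large. Let $\varphi$ be regular and
$(-\partial_r^2+Q-z)\varphi=h_1+h_2$, with $\varphi,h_1,h_2$ supported in
$[R/2;2R]$. Then
\[\|\varphi\|_{-s}^2\leq C\bigl(\|h_1\|_s^2+R\|h_2\|^2
+(R^{-1}+|\im z|)\|\varphi\|^2\bigr).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main} (3)]
Let $u=(H-z)^{-1}f$ and $v=\tilde u$. We claim that
\begin{equation}\label{eq:claim}
\|u\|_{-s}\leq C\Nc,\qquad
\Nc:=\|\Gamma u\|+\min(\|f\|_s,\|\Gamma^{-1}f\|).
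\end{equation}
Granting this, Proposition~\ref{p:res} shows that
$\langle A\rangle^{-s}(H-z)^{-1}\Gamma$ is uniformly bounded. By adjunction, so
is $\Gamma(H-z)^{-1}\langle A\rangle^{-s}$. A second use of \eqref{eq:claim}
then gives \eqref{eq:lapA}.

Let $\pi_j=\pi_0(2^{-j}r)$ be a smooth dyadic partition of unity, with $\pi_0$
supported in $[1/2;2]$. Sums run over $j\geq j_0$, with $j_0$ large and fixed.
The part $(1-\sum\pi_j)u$ has norm at most $C\|\Gamma u\|$. We have
\[\Theta'=-\tfrac2r\Theta(1-\Theta)+(1-\Theta)(\Vl'+\tfrac2r\Vl)(1-\Theta),\]
and hence $\Theta'=O(1/r)$ and $\Theta''=O(r^{-1-\rho})$. Interpolation between
the orders $0$ and $1$ gives
$\sum\|\pi_j\Theta\tilde f\|_s^2\leq C\|f\|_s^2$. In the same way, by duality,
$\|\sum g_j\|_{-s}^2\leq C\sum\|g_j\|_{-s}^2$ if each $g_j$ is supported in
$[2^{j-1};2^{j+1}]$.

The function $\varphi_j=\pi_j\Theta v$ satisfies
\[(-\partial_r^2+Q-z)\varphi_j=\pi_j\Theta\tilde f-\pi_j\Theta(W+\Vs)v
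-2(\pi_j\Theta)'v'-(\pi_j\Theta)''v .\]
Since $W$ is scalar and $O(1/r)$, \eqref{eq:Gamma} bounds the last three terms
by $Cr^{-1/2}(|\Gamma v|+|\Gamma v'|)$. We put them in $h_2$. We put
$\pi_j\Theta\tilde f$ in $h_1$ or in $h_2$, according to which term realizes the
minimum in $\Nc$; note that $\|r^{1/2}f\|\leq C\|\Gamma^{-1}f\|$. Summing the
bounds of Lemma~\ref{l:loc} and using \eqref{eq:Gamma} and \eqref{eq:ell}, we
find
\begin{equation}\label{eq:Thetav}
\sum\|\pi_j\Theta v\|_{-s}^2\leq C\Nc^2+C|\langle u,f\rangle|
\leq C\Nc(\Nc+\|u\|_{-s}).
\end{equation}

Multiplying the equation of $v$ by $(1+Q)^{-1}=1-\Theta$, we get
\begin{equation}\label{eq:zv}
zv=(1+z)\Theta v-(1-\Theta)v''-(1-\Theta)\bigl(\tilde f-(W+\Vs)v\bigr).
\end{equation}
The last term has $\rL^2$ norm at most $C\Nc$. Let $g_j=\pi_j(1-\Theta)v''$, and
let $b_j$ be the $\rL^2$ norm of $|v|+|v'|+|\tilde f|$ on $[2^{j-1};2^{j+1}]$.
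By \eqref{eq:zv}, $\|g_j\|\leq Cb_j$. Since $\partial_r=r^{-1}(iA-1/2)$, we also
have $\|g_j\|_{-1}\leq C2^{-j}b_j$. Hence $\|g_j\|_{-s}\leq C2^{-js}b_j$. As
$\langle r\rangle^{-s}\leq\Gamma$, it follows that
$\sum\|g_j\|_{-s}^2\leq C\Nc^2$. Now $|z|\geq\min\Ic$, so \eqref{eq:Thetav} and
\eqref{eq:zv} give $\|u\|_{-s}^2\leq C\Nc(\Nc+\|u\|_{-s})$. This proves
\eqref{eq:claim}.
\end{proof}

\section{Failure of the limiting absorption principle.}\label{s:fail}

We now prove Theorem~\ref{th:fail}. Its last assertion follows from the first.
Indeed, if \eqref{eq:lap} held near $E$, we could apply it to
$(H-E_n-i\epsilon)u_n$ and let $\epsilon\to0$. This would give
$\langle R_n\rangle^{-s}\leq C\langle R_n\rangle^s\exp(-R_n^\nu)$, which is false
for large $n$.

On the multiples of a fixed spherical harmonic of degree $j$, $H$ acts as
\[H_\ell=-\partial_r^2+U_\ell,\qquad U_\ell=\ell r^{-2}+W,\qquad
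\ell=j(j+d-2)+c_d .\]
All asymptotics below refer to $j\to\infty$.

\subsection{A trapping criterion.}
\begin{lemma}\label{l:trap}
Suppose that there are a fixed $\nu_0>0$ and, for large $j$, numbers
$R\to\infty$, $E_0\to E$, $0<\delta\to0$ and $R/2\leq r_a<r_b\leq2R$ with the
following properties.
\begin{itemize}
\item[(a)] Some nonzero $y_0\in\Cc_c^\infty(]1;r_a[)$ satisfies
$\|(H_\ell-E_0)y_0\|\leq\delta\|y_0\|/2$.
\item[(b)] There is an interval $J\subset\,]r_a;r_b[$ of length $1$ such that
every solution of $H_\ell y=E'y$ with $E'\in[E_0-\delta;E_0+\delta]$ satisfies
$\|y\|_{\rH^1(J)}\leq\exp(-R^{\nu_0})\|y\|_{\rL^2(r_a;r_b)}$.
\end{itemize}
Then the conclusion of Theorem~\ref{th:fail} holds.
\end{lemma}
\begin{proof}
Restrict the Dirichlet realization of $H$ in $\{|x|<r_b\}$ to the chosen
harmonic. By (a), its spectral projection on $[E_0-\delta;E_0+\delta]$ keeps at
least three quarters of $\|y_0\|^2$. By the min-max principle, this projection
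has rank $O(R^d)$. So some normalized eigenfunction $y$, with eigenvalue $E'$ in
that interval, satisfies $|\langle y,y_0\rangle|\geq cR^{-d/2}\|y_0\|$. Hence
$\|y\|_{\rL^2(0;r_a)}\geq cR^{-d/2}$. Multiply $y$ by a cut-off equal to $1$ to
the left of $J$ and to $0$ to its right, and normalize. By (b), the result $u$
satisfies $\|(H-E')u\|\leq CR^{d/2}\exp(-R^{\nu_0})$. Any $\nu<\nu_0$ will do.
\end{proof}

\subsection{Potential wells.}
Suppose that $2\alpha+\beta<2$, so that $\alpha<1$. Since
$E\notin\overline\Gc$, either $\beta<\alpha$, or $\beta=\alpha$ and
$2E<\alpha k|w|$. The solutions of $w\cos(kR^\alpha)=|w|$ are spaced by $o(R)$,
so we can choose one with $E_0:=U_\ell(R)=\ell R^{-2}\to E$. In this subsection
$\kappa$ and $\omega$ are evaluated at $R$. For $0\leq r-R\leq1/\kappa$,
\[U_\ell'(r)=\kappa|\omega|\bigl(\cos(\kappa(r-R))+o(1)\bigr)-(2E+o(1))/R .\]
Hence $U_\ell'\asymp\kappa|\omega|$ on $[R;R+2c/\kappa]$, for a small fixed $c$.
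Let $r_a=R+c/\kappa$ and $r_b=R+2c/\kappa$. There is $\delta\asymp|\omega|$ such
that $U_\ell\geq E_0+2\delta$ on $[r_a;r_b]$.

We have $|\omega|/\kappa^2\asymp R^{2-2\alpha-\beta}\to\infty$. So
$D=(\kappa|\omega|)^{-1/3}$ is $o(1/\kappa)$. For $y_0=\chi((r-R)/D-2)$,
\[\|(H_\ell-E_0)y_0\|\leq C(D^{-2}+\kappa|\omega|D)\|y_0\|
=o(|\omega|)\|y_0\| ,\]
which is (a). For a solution as in (b), $(|y|^2)''\geq2\delta|y|^2$ on
$[r_a;r_b]$. By the maximum principle, on the middle third of this interval,
\[|y|\leq Ce^{-c'\sqrt\delta/\kappa}\sup_{[r_a;r_b]}|y| .\]
Since $U_\ell$ is uniformly bounded there, $\sup(|y|+|y'|)$ over a unit interval
is controlled by the $\rL^2$ norm of $y$ on it. Thus (b) holds for
$\nu_0<1-\alpha-\beta/2$.

\subsection{Bragg reflection.}
In the remaining cases, $2\alpha+\beta\geq2$, $\alpha+2\beta<2$ and
$2/3<\alpha\leq1$. Moreover $E>\kappa_\infty^2/4$, where
$\kappa_\infty=\lim_{r\to\infty}\kappa$.

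We use the Mathieu operator $P_m=-\partial_\phi^2+m\sin\phi$ on $\rL^2(\R)$. Let
$\lambda_-\leq\lambda_+$ be its two lowest antiperiodic eigenvalues on
$[0;2\pi]$. The interval $]\lambda_-;\lambda_+[$ does not meet the spectrum of
$P_m$, and it is nonempty for every $m\neq0$ (Ince's theorem; see \cite{rs4},
Section XIII.16). The $\lambda_\pm$ are continuous in $m$, and first order
perturbation theory gives $\lambda_\pm=1/4\pm|m|/2+O(m^2)$. Therefore
$\lambda_+-\lambda_-\asymp|m|$ for bounded $m$. With
$\lambda_0=(\lambda_-+\lambda_+)/2$, it follows that
\begin{equation}\label{eq:gap}
|m|\,\|Z\|_{\rH^1}\leq C\|(P_m-\lambda_0)Z\|,\qquad Z\in\rH^2(\R).
\end{equation}
We choose
\[R=\Bigl(\frac\ell{E-\kappa_\infty^2/4}\Bigr)^{1/2},\quad
m=\frac{\omega(R)}{\kappa(R)^2},\quad
E_0=\frac\ell{R^2}+\kappa(R)^2\lambda_0,\quad
\varsigma=\frac1{R\kappa(R)^3}.\]
Then $m$ is bounded, $E_0\to E$, $\varsigma\to0$, and
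$m^2/\varsigma\asymp R^{2-\alpha-2\beta}\to\infty$.

Write $y=\kappa^{-1/2}Y(\phi)$, where $Y$ is now a function of
$\phi=kr^\alpha$. With $\lambda(\phi)=(E_0-\ell r^{-2})/\kappa^2$, we have
\[(H_\ell-E')y=\kappa^{3/2}\Bigl(-\partial_\phi^2+\frac\omega{\kappa^2}\sin\phi
+\frac{1-\alpha^2}{4\alpha^2\phi^2}-\lambda(\phi)
-\frac{E'-E_0}{\kappa^2}\Bigr)Y .\]
Let $\phi_0=kR^\alpha$, so that $\lambda(\phi_0)=\lambda_0$. Note that
$|m|/\varsigma=o(\phi_0)$ and $\phi_0^{-2}=o(|m|)$. On any range
$|\phi-\phi_0|\leq C|m|/\varsigma$, we thus have $r/R\to1$ and
\begin{equation}\label{eq:liou}
(H_\ell-E')y=\kappa^{3/2}\bigl(P_m-\lambda(\phi)-(E'-E_0)\kappa^{-2}
+o(|m|)\bigr)Y .
\end{equation}
On the same range,
\[\frac{d\lambda}{d\phi}
=\frac{2\ell r^{-2}+2(1-\alpha)(E_0-\ell r^{-2})}{r\kappa^3}
=\bigl(2E-\tfrac12\kappa_\infty^2+o(1)\bigr)\varsigma .\]

With a small fixed $c>0$, let $[r_a;r_b]$ correspond to
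$J_1=\{|\phi-\phi_0|\leq c|m|/\varsigma\}$, and let $\delta=c|\omega(R)|$. For a
solution as in (b), \eqref{eq:liou} gives $|(P_m-\lambda_0)Y|\leq Cc|m||Y|$ on
$J_1$, with $C$ independent of $c$. We argue as in \cite{ct}. Let
$\zeta\in\Cc_c^\infty(J_1)$ have bounded derivatives and be equal to $1$ except
within distance $1$ of the endpoints. Put
$Z=\zeta e^{-c|m|\langle\phi-\phi_0\rangle}Y$. Then
\[\|(P_m-\lambda_0)Z\|\leq Cc|m|\,\|Z\|_{\rH^1}
+Ce^{-c^2m^2/\varsigma}\|Y\|_{\rL^2(J_1)} .\]
For small $c$, \eqref{eq:gap} absorbs the first term. Near $\phi_0$ the
exponential weight is bounded below, and returning to the variable $r$ only
costs powers of $R$. So (b) holds with $J=[R;R+1]$ and any
$\nu_0<2-\alpha-2\beta$.

Finally, there is $\phi_1$ with $\lambda(\phi_1)=\lambda_-$ and
$\phi_0-\phi_1\asymp|m|/\varsigma$, the constants being independent of $c$. Let
$Y_-\neq0$ be an antiperiodic solution of $P_mY_-=\lambda_-Y_-$, and put
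$Y_0=\chi(\varsigma^{1/2}(\phi-\phi_1))Y_-$. Since
$\varsigma^{-1/2}=o(|m|/\varsigma)$, $Y_0$ is supported to the left of $J_1$ if
$c$ is small. Since $\sup(|Y_-|+|\partial_\phi Y_-|)\leq
C\|Y_-\|_{\rL^2(0;2\pi)}$,
\[\|(P_m-\lambda(\phi))Y_0\|\leq C\varsigma^{1/2}\|Y_0\|=o(|m|)\|Y_0\| .\]
By \eqref{eq:liou}, $y_0=\kappa^{-1/2}Y_0$ satisfies
$\|(H_\ell-E_0)y_0\|=o(\delta)\|y_0\|$. This is (a), and
Theorem~\ref{th:fail} is proved. \qed

\appendix
\section{Differentiating functions of an operator.}\label{app:a}

\begin{proof}[Proof of Lemma~\ref{l:hs}]
For $\zeta=x+iy$, set
\[\varphi^\C(\zeta)=\bigl(\varphi(x)+iy\varphi'(x)-\tfrac12y^2\varphi''(x)\bigr)
\chi(2y/\sigma(x)).\]
This function is supported in $|y|\leq\sigma(x)$, and
$|\bar\partial\varphi^\C|\leq C\min(1,\sigma)n_1n_2\sigma^{-3}y^2$, the weights
being evaluated at $x$. The Helffer--Sj\"ostrand formula and the resolvent
identity give
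\begin{equation}\label{eq:hs}
\varphi(\Lambda+S)-\varphi(\Lambda)=-\frac1\pi\int\bar\partial\varphi^\C(\zeta)
(\zeta-\Lambda-S)^{-1}S(\zeta-\Lambda)^{-1}\,dx\,dy .
\end{equation}
This holds first for $\varphi\,\chi((\cdot-\lambda_0)/N)$, and then for
$\varphi$ by dominated convergence as $N\to\infty$. So $D\varphi[S]$ exists and
is the same integral with $\Lambda$ in both resolvents.

For real $\lambda$, we have
$n_i(x)/n_i(\lambda)\leq\max(1,\sigma(\lambda)/\sigma(x))
\leq1+|\lambda-x|/\sigma(x)$. Hence
$|(\zeta-\Lambda)^{-1}g|\leq2|y|^{-1}n_i(x)^{-1}|n_i(\Lambda)g|$ when
$|y|\leq\sigma(x)$. It remains to note that
$\int_\R\min(1,\sigma)\sigma^{-2}\,dx\leq C\log(2/\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:der}]
Let $\varphi$ be one of $\sa,\sbb,\scc-\lambda$, and write
$\varphi_r=\varphi(r,kr^\alpha,\cdot)$. Fix $r$ and, for $s$ near $r$, put
$\Lambda_1(s)=E-(r/s)^2(E-\Lambda(r))$. The difference
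$\Lambda(s)-\Lambda_1(s)$ is bounded and equals $(s-r)S(r)+O((s-r)^2)$. By
\eqref{eq:hs} and dominated convergence,
\[(s-r)^{-1}\bigl(\varphi_s(\Lambda(s))-\varphi_s(\Lambda_1(s))\bigr)
\longrightarrow D\varphi_r[S].\]
Since $\Lambda_1(s)$ is a function of $\Lambda(r)$, the spectral theorem gives
\[(s-r)^{-1}\bigl(\varphi_s(\Lambda_1(s))-\varphi_r(\Lambda(r))\bigr)
\longrightarrow(X\varphi+\kappa\varphi_\phi)(r,kr^\alpha,\Lambda(r)).\]
Both limits are strong, and both quotients are locally bounded. So
$r\mapsto\varphi_r(\Lambda(r))$ is locally Lipschitz, with the sum of these
limits as strong derivative. For regular $v$, the function $(v,\Lambda v)$ is
absolutely continuous, with derivative $2\re(\Lambda v,v')+(v,\Lambda'v)$. The
formula now follows from the product rule and \eqref{eq:v}.
\end{proof}

\section{A local commutator estimate.}\label{app:b}

We need the following case of Propositions 2.6 and 2.7 in \cite{gj}. Let $D$ be
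self-adjoint, let $B$ be bounded with bounded commutator $[D,B]$, and let
$|\psi^{(j)}(\xi)|\leq C_j\langle\xi\rangle^{-j}$ for all $j\geq0$. Then, for
$0\leq s'<1/2$,
\begin{equation}\label{eq:gj}
\|\langle D\rangle^{s'}[\psi(D),B]\langle D\rangle^{s'}\|\leq C\|[D,B]\| .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:loc}]
Let $E=\re z$ and $h=h_1+h_2+i(\im z)\varphi$. Put $r=Re^t$, $D=-i\partial_t$,
$y=e^{-t}r^{1/2}\varphi$ and $\hat h=e^tr^{1/2}h$. These functions are supported
in $|t|\leq\log2$. So their $\rH^\sigma(\R;\Kc)$ norms are comparable with
$\|\varphi\|_\sigma$ and $\|h\|_\sigma$. The equation becomes
\[R^{-2}(D^2+L+\tfrac14)y-Ee^{2t}y+By=\hat h,\qquad
B=\chi(t)e^{2t}\Vl(Re^t),\]
and $\|[D,B]\|\leq CR^{-\rho}$. We use essentially the same multiplier as
\cite{gj}, namely $\psi(\xi)=\int_0^\xi(4+\zeta^2)^{-s}\,d\zeta$. It is bounded
and holomorphic for $|\im\xi|<3/2$. Pairing the equation with $\psi(D)y$, we get
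\[-E\im\langle\psi(D)y,e^{2t}y\rangle
=\im\langle\psi(D)y,\hat h\rangle-\im\langle\psi(D)y,By\rangle .\]
A shift of contour gives $e^t\psi(D)y=\psi(D+i)e^ty$. Moreover
\[\im\psi(\xi+i)=\int_0^1\re\,(4+(\xi+i\theta)^2)^{-s}\,d\theta
\geq c\langle\xi\rangle^{-2s},\]
because $\re(4+(\xi+i\theta)^2)>0$ and $s<1$. So the left-hand side is at least
$c\|\varphi\|_{-s}^2$.

Let $s'=s(1-\rho)<1/2$. By \eqref{eq:gj}, interpolation and Young's inequality,
for any $\epsilon>0$,
\[|\im\langle\psi(D)y,By\rangle|
\leq CR^{-\rho}\|\varphi\|_{-s}^{2(1-\rho)}\|\varphi\|^{2\rho}
\leq\epsilon\|\varphi\|_{-s}^2+C_\epsilon R^{-1}\|\varphi\|^2 .\]
Finally,
\[|\langle\psi(D)y,\hat h\rangle|\leq C\bigl(\|\varphi\|_{-s}\|h_1\|_s
+\|\varphi\|\,\|h_2\|+|\im z|\,\|\varphi\|^2\bigr).\]
These three bounds give the lemma.
\end{proof}

\end{document}
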